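\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bp}{\mathbb P}
\newcommand{\bw}{\textstyle\bigwedge\nolimits}

\begin{document}

\title{Resolutions of Small General Sets of Points in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Minimal Resolution Conjecture predicts the graded Betti numbers of a general finite set of points in $\bp^n$. It is known for at most $n+4$ points and for very many points, and it fails for certain sets of $n+s$ points with $s$ of the order of $\sqrt n$. We prove, in characteristic zero, that for {\em every} $s$ it holds for $n+s$ points as soon as $n\ge 3^s$. For larger $s$ we show that, if $s\log s=o(n)$, the linear strand has the predicted length $n-(1+o(1))s$ and the conjecture holds in all but $o(s)$ steps of the resolution. We also show that the resolution stays linear for about $s^2/4n$ more steps than the theorem of Green and Lazarsfeld guarantees, which is the predicted order of magnitude.
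\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero. Let $X$ be a set of $d$ points in $\bp^n$, with ideal $I(X)$ in the polynomial ring $S$ and coordinate ring $S(X)=S/I(X)$. Its graded Betti numbers are
\[
\beta_{i,j}=\dim_k \operatorname{Tor}_i^S(S(X),k)_j .
\]
The Hilbert function gives a lower bound for each of them. The Minimal Resolution Conjecture of Lorenzini \cite{Lo} says that a general $X$ attains these bounds, or equivalently that $\beta_{i,j}\beta_{i+1,j}=0$ for all $i$ and $j$.

The conjecture is true for $n\le 4$ (see \cite{BG}, \cite{W}, and the references in \cite{EP}). For arbitrary $n$, Hirschowitz and Simpson \cite{HS} proved it when $d$ is large compared to $n$. On the other hand, Eisenbud and Popescu \cite{EP} showed that it is false in general. Their construction was extended in \cite{EPSW}: for $n\ge 6$, $n\ne 9$, the conjecture fails for $d=n+s$ points whenever
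\begin{equation}\label{eq:fail}
2+\sqrt{n+2}\ \le\ s\ \le\ \tfrac12\bigl(3+\sqrt{8n+1}\bigr).
\end{equation}
One would then like to know which parts of the conjecture survive, a question raised for instance by Diaz, Geramita and Migliore \cite{DGM} in their study of resolutions of subsets.

This paper is about the small sets, $d=n+s$ with $3\le s\le n+1$, among which these counterexamples occur. Here the conjecture is known for $s\le 4$, by work of Geramita and Lorenzini \cite{GeL} and of Cavaliere, Rossi and Valla \cite{CRV}. We know of no proof, for any fixed $s\ge5$, that it holds for all large $n$. The basic general fact is a theorem of Green and Lazarsfeld \cite{GL}, which gives
\begin{equation}\label{eq:GL}
\beta_{i,i+2}=0\quad\text{for } i\le n-s+1 .
\end{equation}
For $n$ large the conjecture then amounts to saying that the linear strand $\beta_{i,i+1}$ stops at $i=n-s+2$.

In section 2 we express both rows of the Betti table through one linear map, built from the Gale transform of $X$. The use of the Gale transform in this problem is due to Eisenbud and Popescu.

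In section 3 we show that the vanishing of the linear strand can be tested on a collection of disjoint subsets of the Gale transform. Each subset may then be specialized on its own, even to a scheme which is far from being in linearly general position.

In section 4 we specialize the subsets to monomial schemes arranged along a flag, and prove our main result, Theorem \ref{thm:main}: {\em the Minimal Resolution Conjecture holds for $n+s$ general points in $\bp^n$ whenever $n\ge 3^s$.} Thus there are only finitely many counterexamples for each $s$, just as by \cite{HS} there are only finitely many for each $n$.

In section 5 we turn to larger $s$. Using vector bundles on an elliptic curve, we improve \eqref{eq:GL} by the predicted order of magnitude (Theorem \ref{thm:Np}), and we determine the length of the linear strand up to $o(s)$ when $s\log s=o(n)$ (Theorem \ref{thm:strand}). We do not close the gap between our exact range $s\le\log_3 n$ and the range \eqref{eq:fail}.

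\section{A Reformulation}

Let $Y$ be a finite set, and give $k^Y$ its usual dot product. Let $V\subset k^Y$ be a subspace on which no coordinate vanishes identically. For $l\in Y$ we write $x_l\in V^*$ for the $l$-th coordinate, $V_l$ for its kernel, and $\iota_l:\bw^mV\to\bw^{m-1}V_l$ for contraction with $x_l$. A linear map $\rho:E\to k^Y$ gives, for each $m\ge1$, a map
\[
\Phi_m(V,\rho):\ E\otimes\bw^mV\longrightarrow\bigoplus_{l\in Y}\bw^{m-1}V_l,
\qquad c\otimes\xi\longmapsto\bigl(\rho(c)_l\,\iota_l\xi\bigr)_l .
\]
An element of the kernel of the transpose will be called a {\em relation} of degree $m$ for $(V,\rho)$. It is a family of forms $\eta_l\in\bw^{m-1}V_l^*$ such that
\begin{equation}\label{eq:rel}
\sum_{l\in Y}\rho(c)_l\ x_l\wedge\eta_l=0\quad\text{in }\bw^mV^*,\ \text{ for all }c\in E .
\end{equation}
(The product $x_l\wedge\eta_l$ does not depend on how $\eta_l$ is extended to $V$.) A family is {\em constant} if the $\eta_l$ are the restrictions of a single form on $V$. When $m\le\dim V$ the constant families make up a space of dimension $\binom{\dim V}{m-1}$, as one sees by choosing a basis of $V^*$ among the $x_l$. If $\rho(E)\perp V$, every constant family is a relation. Among such pairs $(V,\rho)$, having no other relations is therefore an open condition.

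Now let $X$ be a general set of $d=n+s$ points, $3\le s\le n+1$, and put $w=s-1$. Choosing coordinates for the points identifies $S(X)_1$ with a general subspace $V\subset k^d$ of dimension $n+1$, and $S(X)_j$ with $k^d$ for $j\ge2$. The space $W=V^\perp$ is a general subspace of dimension $w$. It is the space of linear forms on the Gale transform of $X$. We write $\Phi_m$ for the map attached to $V$ and the inclusion of $W$ in $k^d$.

\begin{lem}\label{lem:betti}
Let $1\le m\le n$ and $i=n+1-m$. Then $\beta_{i-1,i+1}=\dim\ker\Phi_m$, and $\beta_{i,i+1}$ is the dimension of the space of relations of degree $m$ modulo the constant ones.
\end{lem}

\begin{proof}
These two Betti numbers are the dimensions of the homology, at the two middle terms, of the Koszul complex
\[
\bw^{i+1}V\hookrightarrow\bw^iV\otimes V\to\bw^{i-1}V\otimes k^d\to\bw^{i-2}V\otimes k^d .
\]
The kernel of the last map is $\bigoplus_l\bw^{i-1}V_l=(\bw^iV\otimes k^d)/K$, where $K=\bigoplus_l\bw^iV_l$. The map from $\bw^iV\otimes V$ to this quotient has the same kernel and cokernel as
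\[
K\to\bw^iV\otimes(k^d/V).
\]
Under $\bw^iV\cong\bw^mV^*$ the subspace $\bw^iV_l$ becomes $x_l\wedge\bw^{m-1}V^*$. Also $k^d/V=W^*$. So this last map is the transpose of $\Phi_m$. Finally $\dim\bw^{i+1}V=\binom{n+1}{m-1}$ is the dimension of the space of constant families.
\end{proof}

Counting dimensions gives $\beta_{i-1,i+1}-\beta_{i,i+1}=\chi_m$, where
\begin{equation}\label{eq:chi}
\chi_m=\binom nm\left(w-m-\frac{m(m-1)}{n+2-m}\right).
\end{equation}
The only other nonzero Betti numbers are $\beta_{0,0}=1$ and $\beta_{n,n+2}=w$. The conjecture for $X$ says that $\beta_{i-1,i+1}=\max\{\chi_m,0\}$ and $\beta_{i,i+1}=\max\{-\chi_m,0\}$.

For $Z\subset Y$ put $V(Z)=V\cap k^Z$. For $F\subset Y$ let $W_F$ be the space of vectors of $W$ which vanish on $F$, and let $\iota_F$ be the product of the contractions $\iota_l$, $l\in F$. An element $\varphi\in W\otimes\bw^mV$ lies in $\ker\Phi_m$ exactly when $\iota_l\varphi\in W_{\{l\}}\otimes\bw^{m-1}V$ for all $l$. In that case
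\begin{equation}\label{eq:contract}
\iota_F\varphi\in W_F\otimes\bw^{m-|F|}V(Y\setminus F).
\end{equation}
If $m\ge w$ and $|F|=m$ then $W_F=0$. Thus $\Phi_m$ is injective for $m\ge w$, and we recover \eqref{eq:GL}.

To treat $m<w$ we need a slightly more flexible statement.

\begin{defn}
Let $1\le m<e\le w$. Take a general linear map $\sigma:k^w\to k^d$, put $V=\sigma(k^w)^\perp$, and let $\rho$ be the restriction of $\sigma$ to a fixed subspace $E$ of dimension $e$. We say that $R(w,e,m;d)$ {\em holds} if every relation of degree $m$ for $(V,\rho)$ is constant.
\end{defn}

Increasing $e$ only adds equations to \eqref{eq:rel}, so it preserves the statement. By Lemma \ref{lem:betti}, $R(w,w,m;d)$ says that $\beta_{i,i+1}=0$ for $i=n+1-m$.

\section{A Reduction to Disjoint Subsets}

We begin with a spanning property. Let $\sigma:k^w\to k^Y$ be general and let $V=\sigma(k^w)^\perp$. If $T\subset Z\subset Y$ and $|T|=w$, then $V(Z)$ has a basis $v_l$, $l\in Z\setminus T$, dual to the corresponding $x_l$, with $v_l\in V(T\cup\{l\})$. In particular,
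\begin{equation}\label{eq:small}
\bw^rV(Z)\text{ is spanned by the }\bw^rV(Z')\text{ with }Z'\subset Z,\ |Z'|\le w+r .
\end{equation}
A {\em disjoint product of type $(r_1,\dots,r_g)$} is an element $\xi_1\wedge\dots\wedge\xi_g$ with $\xi_a\in\bw^{r_a}V(Z_a)$, where the sets $Z_a$ are pairwise disjoint.

\begin{lem}\label{lem:span}
Let $r=r_1+\dots+r_g$. If $|Y|\ge(g+1)w+r$, then the disjoint products of type $(r_1,\dots,r_g)$ span $\bw^rV$.
\end{lem}

\begin{proof}
We first treat the type $(r-1,1)$, assuming only $|Y|\ge2w+r$. Let $\eta\in\bw^rV^*$ vanish on the products of this type. Fix $T\subset Y$ of cardinality $w$, with its basis $(v_l)$. For $J\subset Y\setminus T$ of cardinality $r-1$ let $v_J$ be the exterior product of the $v_l$, $l\in J$. The linear form $v\mapsto\eta(v\wedge v_J)$ vanishes on $V(Y\setminus(T\cup J))$, so it can be written as $\sum_{l\in T\cup J}\lambda_l(v_J)x_l$. Put $\lambda_l(v_J)=0$ for the other $l$. This defines forms $\lambda_l\in\bw^{r-1}V^*$ with $\eta(v\wedge\xi)=\sum_l x_l(v)\lambda_l(\xi)$. Alternating this identity gives
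\[
r\,\eta=\sum_l x_l\wedge\lambda_l .
\]
For $l\notin T$ the form $\lambda_l$ is divisible by $x_l$, so only the terms with $l\in T$ remain. Hence $\eta$ vanishes on $\bw^rV(Y\setminus T)$. Every set of at most $w+r$ elements misses some $T$, so $\eta=0$ by \eqref{eq:small}.

Now suppose $\eta$ vanishes on the products of type $(r_1,\dots,r_g)$, with $r_a>0$ for some $a>1$. We show that it still vanishes when $r_1$ is raised by one and $r_a$ is lowered by one. Fix factors $\xi_2,\dots,\xi_g$ of the new degrees. By \eqref{eq:small} we may assume $|Z_b|\le w+\deg\xi_b$ for $b\ge2$. Then the complement $Y'$ of $Z_2\cup\dots\cup Z_g$ has at least $2w+r_1+1$ elements. The form $\xi\mapsto\eta(\xi\wedge\xi_2\wedge\dots\wedge\xi_g)$ on $\bw^{r_1+1}V(Y')$ vanishes on products of type $(r_1,1)$, since the factor of degree one can be absorbed in $\xi_a$. By the first paragraph this form is zero. Repeating the step we reach the type $(r,0,\dots,0)$, and so $\eta=0$.
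\end{proof}

Next let $Y_1,\dots,Y_g$ be disjoint finite sets, with injective maps $\sigma_a:k^w\to k^{Y_a}$ and spaces $V^{(a)}=\sigma_a(k^w)^\perp$. Consider the relations for
\[
V^{(1)}\oplus\dots\oplus V^{(g)},\qquad \rho=(\sigma_1,\dots,\sigma_g)|_E .
\]
The equations \eqref{eq:rel} split according to multidegree. We say that a relation has {\em type} $(m_1,\dots,m_g)$ if all the $x_l\wedge\eta_l$ lie in $\bigotimes_a\bw^{m_a}V^{(a)*}$. We call it {\em locally constant} if for each $a$ the $\eta_l$, $l\in Y_a$, are restrictions of a single form. All locally constant families are relations. As before, having no other relations of a given type is an open condition on the $\sigma_a$.

\begin{lem}\label{lem:blocks}
Let $m=m_1+\dots+m_g$, with $m_1\ge1$ and $|Y_a|\ge w+2m_a-1$ for all $a$. Suppose that for general $\sigma_1,\dots,\sigma_g$ every relation of type $(m_1,\dots,m_g)$ is locally constant. Then $R(w,e,m;d)$ holds whenever
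\[
d\ge|Y_1|+\dots+|Y_g|\qquad\text{and}\qquad d\ge(g+1)w+m+1 .
\]
\end{lem}

\begin{proof}
Let $Y=\{1,\dots,d\}$. There are finitely many ways to embed the $Y_a$ as disjoint subsets of $Y$. So for a general $\sigma:k^w\to k^Y$ the hypothesis holds for all of them at once.

Let $(\eta_l)$ be a relation of degree $m$, and let $l\ne l'$. We claim that $\eta_l$ and $\eta_{l'}$ agree on $V_l\cap V_{l'}=V(Y\setminus\{l,l'\})$. By Lemma \ref{lem:span} it is enough to compare them on a disjoint product $\xi$ of type $(m_1-1,m_2,\dots,m_g)$ whose sets $Z_a$ avoid $l$ and $l'$. We may take $|Z_a|\le w+\deg\xi_a$, and $Z_a$ empty if $\deg\xi_a=0$. Then $Z_1\cup\{l,l'\},Z_2,\dots,Z_g$ can be enlarged to disjoint copies of $Y_1,\dots,Y_g$. The coordinates outside these sets vanish on $\bigoplus_aV(Y_a)$, so our relation restricts to a relation on that space. Its component of type $(m_1,\dots,m_g)$ is locally constant. Since $l,l'\in Y_1$, this gives $\eta_l(\xi)=\eta_{l'}(\xi)$.

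It remains to glue. Put $N=d-w$, and let $u_1,\dots,u_N$ be the basis of $V$ dual to $x_1,\dots,x_N$. For $|J|=m-1$ define $\eta(u_J)=\eta_l(u_J)$, where $l\le N$ is any index not in $J$. By the claim this does not depend on $l$, and $\eta$ restricts to $\eta_l$ for $l\le N$. For $l'>N$ the form $\eta-\eta_{l'}$ on $V_{l'}$ vanishes on all the hyperplanes $x_l=0$, $l\le N$. These $x_l$ span $V_{l'}^*$ and $m-1<N-1$, so the form is zero.
\end{proof}

\section{The Minimal Resolution Theorem for $n+s$ points in $\bp^n$}

\begin{thm}\label{thm:main}
Let $s\ge3$ and $n\ge3^s$. A general set of $n+s$ points in $\bp^n$ satisfies the Minimal Resolution Conjecture. More precisely,
\[
\beta_{i-1,i+1}=0\ \text{ for } i\le n-s+2,\qquad
\beta_{i,i+1}=0\ \text{ for } i\ge n-s+3,
\]
and the remaining Betti numbers are given by \eqref{eq:chi}.
\end{thm}

The first vanishing is \eqref{eq:GL}. By Lemma \ref{lem:betti} the second follows from the next lemma, whose proof takes up the rest of this section.

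\begin{lem}\label{lem:base}
If $1\le m<w$ and $d\ge3^{w+1}$, then $R(w,m+1,m;d)$ holds.
\end{lem}

\begin{proof}
We will apply Lemma \ref{lem:blocks} with $m$ subsets and the type $(1,\dots,1)$. Let $e_0,\dots,e_{w-1}$ be a basis of $k^w$, with $E$ spanned by $e_0,\dots,e_m$.

For this type the relations have a simple description. Regard $A_a=k^{Y_a}$ as an algebra, and put $U_a=A_a/\sigma_a(k^w)=V^{(a)*}$. Let $T_r=U_1\otimes\dots\otimes U_r$, with $T_0=k$. For $a\le r$ let $T_r^a$ be the same product with $A_a$ in place of $U_a$, and let $\pi:T_r^a\to T_r$ be the projection. The forms $\eta_l$, $l\in Y_a$, together make up an element $f_a\in T_m^a$. After absorbing a sign in each $f_a$, the equations \eqref{eq:rel} become
\begin{equation}\label{eq:tensor}
\sum_{a=1}^m\pi\bigl(\sigma_a(e_c)f_a\bigr)=0,\qquad c=0,\dots,m,
\end{equation}
where the multiplication takes place in the factor $A_a$. The relation is locally constant when each $f_a$ lies in the subspace obtained by replacing $A_a$ with $k\cdot1$. This description makes sense for any finite algebras $A_a$, and we begin with nonreduced ones.

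For $1\le a\le m$ put $L_a=2(m-a)+2$ and
\[
A_a=k[\,t_c:\ 0\le c<w,\ c\ne a\,]\big/\bigl(\mathfrak m^{L_a+1}+(t_{a+1},\dots,t_{w-1})^2\bigr),
\]
where $\mathfrak m$ is the ideal of all the variables. Let $U_a$ be the quotient of $A_a$ by its part of degree at most one. We identify $U_a$ with the part of degree at least two. For $0\le r\le m$ define
\[
D_r:\bigoplus_{a=1}^rT_r^a\to T_r^{\oplus(r+1)},\qquad
(f_a)\mapsto\Bigl(\pi f_c+\sum_{c<a\le r}\pi(t_cf_a)\Bigr)_{c=0,\dots,r},
\]
with $f_0=0$. Thus $D_m$ is the left side of \eqref{eq:tensor} when $\sigma_a(e_c)$ is $t_c$, $1$ or $0$, according as $c<a$, $c=a$ or $c>a$.

Let $Q_r$ be the cokernel of $D_r$. Given new variables $z=(z_0,\dots,z_r)$, let
\[
\Theta_r(z):T_r[z]\to Q_r[z]
\]
send a polynomial $h$ to the class of $(z_0h,\dots,z_rh)$.

\begin{clm}\label{clm:theta}
For $0\le r<m$, the map $\Theta_r(z)$ is injective on polynomials of degree at most $2(m-r)-1$.
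\end{clm}

\begin{proof}
We use induction on $r$. For $r=0$ we have $T_0=Q_0=k$, and the map is multiplication by $z_0$.

We first note a consequence of the claim for $r-1$, where $1\le r\le m$. Substituting the elements $t=(t_0,\dots,t_{r-1})$ of $A_r$ for the variables gives a map $\Theta_{r-1}(t):T_{r-1}\otimes A_r\to Q_{r-1}\otimes A_r$. In degrees up to $L_r$, the algebra $A_r$ agrees with the free $k[t_0,\dots,t_{r-1}]$-module on $1,t_{r+1},\dots,t_{w-1}$. The degree bound in the claim for $r-1$ is $L_r-1$. Hence
\begin{equation}\label{eq:inj}
\Theta_{r-1}(t)\text{ is injective on }T_{r-1}\otimes(A_r)_u\text{ for }u<L_r .
\end{equation}

Now let $1\le r<m$ and put $\delta=2(m-r)-1$, so that $L_r=\delta+3$. Suppose that $\deg h\le\delta$ and $(z_0h,\dots,z_rh)=D_r(f_1,\dots,f_r)$, with $f_a\in T_r^a[z]$. The last component says $\pi f_r=z_rh$. So $f_r=z_rh+g$, where $g$ has degree at most one in the factor $A_r$. In the other components, the terms involving $f_1,\dots,f_{r-1}$ make up an element of the image of $D_{r-1}\otimes U_r[z]$. Writing $z'=(z_0,\dots,z_{r-1})$, we get
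\[
\Theta_{r-1}(z')h=z_r\,\Theta_{r-1}(t)h+\pi\,\Theta_{r-1}(t)g
\qquad\text{in }Q_{r-1}\otimes U_r[z].
\]
The last term has degree exactly two in $A_r$. Expand $h=\sum h_{u,v}z_r^v$ with $h_{u,v}\in T_{r-1}\otimes(A_r)_u[z']$. Here $2\le u\le L_r$ and $0\le v\le\delta$, and we set $h_{u,v}=0$ otherwise. Comparing terms gives
\begin{equation}\label{eq:ladder}
\Theta_{r-1}(z')h_{u,v}=\Theta_{r-1}(t)h_{u-1,v-1}\qquad\text{for }3\le u\le L_r\text{ and all }v .
\end{equation}
These equations preserve $u-v$, and there are two cases.

Case 1. $u-v\ge3$. We use increasing induction on $v$. The right side of \eqref{eq:ladder} is zero, either because $v=0$ or by this induction. Since $h_{u,v}$ has degree at most $\delta$ in $z'$, the claim for $r-1$ gives $h_{u,v}=0$.

Case 2. $u-v\le2$. Then $u\le\delta+2<L_r$, and we use decreasing induction on $v$. We have $h_{u+1,v+1}=0$, either because $v=\delta$ or by this induction. Equation \eqref{eq:ladder} for $(u+1,v+1)$ gives $\Theta_{r-1}(t)h_{u,v}=0$, so $h_{u,v}=0$ by \eqref{eq:inj}.

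Thus $h=0$.
\end{proof}

\begin{clm}\label{clm:kernel}
For $0\le r\le m$, every element of $\ker D_r$ is locally constant.
\end{clm}

\begin{proof}
Let $r\ge1$ and $D_r(f_1,\dots,f_r)=0$. The last component says that $f_r$ has degree at most one in $A_r$. The part of degree zero contributes nothing to $D_r$, so we may subtract it. The other components then give $\Theta_{r-1}(t)f_r=0$. Since $L_r\ge2$, \eqref{eq:inj} shows that $f_r=0$. Now $(f_1,\dots,f_{r-1})$ lies in $\ker D_{r-1}\otimes U_r$, and induction on $r$ finishes the proof.
\end{proof}

We now return to reduced points by the usual lifting of monomial ideals \cite{H}. In the ideal of $A_a$ replace each minimal monomial generator $\prod_ct_c^{\alpha_c}$ by
\[
\prod_c t_c(t_c-\varepsilon)\cdots\bigl(t_c-(\alpha_c-1)\varepsilon\bigr).
\]
The resulting algebra $A_a(\varepsilon)$ is free over $k[\varepsilon]$ with the same monomial basis. For $\varepsilon\ne0$ it is the algebra of functions on a set $Y_a$ of $\dim A_a$ points. Let $\sigma_a(e_c)$ be $t_c$, $1$ or $\varepsilon t_c$, according as $c<a$, $c=a$ or $c>a$. For $\varepsilon\ne0$ the map $\sigma_a$ is injective, and its image is the span of $1$ and the variables. In the monomial bases, \eqref{eq:tensor} is thus a linear system of fixed size whose coefficients are polynomials in $\varepsilon$. At $\varepsilon=0$ it is $D_m$. The locally constant families solve it for every $\varepsilon$, so by Claim \ref{clm:kernel} they are the only solutions for general $\varepsilon$. By openness the same is true for general maps $\sigma_a:k^w\to k^{Y_a}$.

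Finally we check the numerical hypotheses of Lemma \ref{lem:blocks}. We have
\[
w+1\le|Y_a|\le(w-a)\binom{a+L_a}{a}=(w-a)\binom{2m+2-a}{a}.
\]
The Fibonacci number $\sum_{a\ge0}\binom{2m+2-a}{a}$ is at most $\bigl(\frac{1+\sqrt5}2\bigr)^{2m+2}<(21/8)^{m+1}$. Therefore
\[
|Y_1|+\dots+|Y_m|\le(w-1)(7/8)^w\,3^w<3^{w+1},
\]
since the largest value of $(w-1)(7/8)^w$ is $7(7/8)^8<3$. Also $(m+1)w+m+1\le w(w+1)<3^{w+1}$. This proves Lemma \ref{lem:base}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Larger Values of $s$}

The difficulty in studying $\Phi_m$ is that $W$ is determined by $V$. If the two are chosen independently, the map has maximal rank. We prove this with semistable bundles on an elliptic curve. Such bundles were used in a similar way for points on curves by Aprodu, Farkas and Ortega \cite{AFO} and by Farkas and Larson \cite{FL}.

We recall what we need. On an elliptic curve there are semistable bundles of every rank and degree. A semistable bundle has $H^0=0$ if its slope is negative and $H^1=0$ if its slope is positive. If its slope is zero it is an iterated extension of line bundles of degree zero \cite{A}, so its twist by a general such line bundle has no cohomology. In characteristic zero, exterior powers of semistable bundles are semistable \cite[section 6.4]{La}.

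\begin{lem}\label{lem:elliptic}
Let $1\le N<|Y|$ and $e,m\ge1$. Let $(V,\rho)$ be a general pair consisting of a subspace $V\subset k^Y$ of dimension $N$ and a linear map $\rho:k^e\to k^Y$. Then $\Phi_m(V,\rho)$ is injective if $eN\le m|Y|$, and surjective if $eN\ge m|Y|$.
\end{lem}

\begin{proof}
We may assume $m\le N$, since otherwise the source and target are zero. One example will suffice. Let $\mathcal F$ be a semistable bundle of rank $N$ and degree $|Y|$ on an elliptic curve $C$. Its slope exceeds one, so it is globally generated. By Kleiman's transversality theorem the determinant of $N$ general sections vanishes at distinct points $P_l$, $l\in Y$. With $\mathcal M=\mathcal F^*$ this gives
\[
0\to\mathcal M\to k^N\otimes\mathcal O_C\to\bigoplus_l\mathcal O_{P_l}\to0 .
\]
As $H^0(\mathcal M)=0$, this identifies $k^N$ with a subspace $V\subset k^Y$ on which no coordinate vanishes. Near $P_l$ the subsheaf $\mathcal M$ consists of the sections whose value at $P_l$ lies in $V_l$. Taking exterior powers, we get
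\[
0\to\bw^m\mathcal M\to\bw^mV\otimes\mathcal O_C\to\bigoplus_l\bw^{m-1}V_l\otimes\mathcal O_{P_l}\to0 .
\]
Twist by a general line bundle $\mathcal L$ of degree $e$, and let $\rho$ be the evaluation of $H^0(\mathcal L)\cong k^e$ at the $P_l$. The kernel and cokernel of $\Phi_m(V,\rho)$ are then $H^0$ and $H^1$ of $\bw^m\mathcal M\otimes\mathcal L$. This bundle is semistable of slope $e-m|Y|/N$.
\end{proof}

Our first application concerns the beginning of the resolution.

\begin{thm}\label{thm:Np}
Let $X$ be a general set of $n+s$ points in $\bp^n$, $3\le s\le n+1$. If $1\le j<s-1$ and
\[
4j(n+1+j)\le(s-1-j)^2,
\]
then $\beta_{i,i+2}=0$ for all $i\le n-s+1+j$.
\end{thm}

\begin{proof}
The hypothesis is preserved when $j$ decreases. By \eqref{eq:GL} and Lemma \ref{lem:betti} it is enough to show that $\Phi_m$ is injective for $m=w-j$. Put $f=\lceil m/2\rceil$, and let $F\subset Y$ have $f$ elements. Listing the columns of $F$ first, a general $W$ is the row space of a matrix
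\[
\begin{bmatrix}0&B\\ I_f&B'\end{bmatrix}
\]
with $(B,B')$ general. The rows of $B$ span $W_F$. The space $V(Y\setminus F)$ is contained in $V'=\ker B'$, which has dimension $d-2f$ and is independent of $B$.

If $\varphi\in\ker\Phi_m$, then by \eqref{eq:contract} the element $\iota_F\varphi$ lies in the kernel of the map $\Phi_{m-f}$ attached to $V'$ and $W_F\subset k^{Y\setminus F}$. By Lemma \ref{lem:elliptic} that map is injective if
\[
(w-f)(d-2f)\le(m-f)(d-f),\quad\text{that is,}\quad j(d-2f)\le f(m-f).
\]
This holds because $d-2f\le n+1+j$ and $f(m-f)=\lfloor m^2/4\rfloor$. So $\iota_F\varphi=0$ for each of the finitely many $F$, and $\varphi=0$.
\end{proof}

When $s$ is large compared to $\sqrt n$ and small compared to $n$, the theorem allows $j$ up to about $s^2/4n$. By \eqref{eq:chi} the conclusion is false beyond about $s^2/n$.

Our second application bounds the linear strand from above. It combines Lemma \ref{lem:base} with Lemma \ref{lem:elliptic}.

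\begin{thm}\label{thm:strand}
Let $s\ge3$ and $\tau\ge14$ be integers, and let $n\ge3^\tau s\log_2s$. For a general set of $n+s$ points in $\bp^n$,
\[
\beta_{i,i+1}=0\quad\text{for all } i\ge n-s+2+13s/\tau .
\]
\end{thm}

\begin{proof}
Put $\mu=1+1/\tau$, and for $q\ge0$ put
\[
\kappa_q=6\cdot2^q-5,\qquad d_q=2^q\bigl(3^{\tau+1}+q\tau(\tau+1)\bigr).
\]

\begin{clm}\label{clm:double}
$R(w,e,m;d)$ holds whenever $\mu m+\kappa_q\le e\le w\le2^q\tau$ and $d\ge d_q$.
\end{clm}

\begin{proof}
For $q=0$ this follows from Lemma \ref{lem:base}. Assume it for $q$, and let $w,e,m$ satisfy the inequalities for $q+1$. Put $w_1=\lceil w/2\rceil$ and $w_2=\lfloor w/2\rfloor$, and split $e=e_1+e_2$ and $m=m_1+m_2$ in the same way. Since $\kappa_{q+1}=2\kappa_q+5$, we have
\begin{equation}\label{eq:half}
\mu m_a+\kappa_q+1\le e_a\le w_a\le2^q\tau\qquad(a=1,2).
\end{equation}
Write $k^w=W_1\oplus W_2$ and $E=E_1\oplus E_2$, with $E_a\subset W_a$ of dimensions $e_a$ and $w_a$.

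Let $\{a,b\}=\{1,2\}$. We take $Y_a$ to be a disjoint union $Y'\cup Y''$, with $|Y'|=d_q$ and $|Y''|=(\tau+1)w_b$. Then $|Y_1|+|Y_2|=2d_q+(\tau+1)w\le d_{q+1}$. The other numerical hypotheses of Lemma \ref{lem:blocks} hold because $d_q\ge4w$. So we must find $\sigma_1,\sigma_2$ for which all relations of type $(m_1,m_2)$ are locally constant.

Choose general maps
\[
\alpha:W_a\to k^{Y'},\qquad\alpha':W_a\to k^{Y''},\qquad\alpha'':W_b\to k^{Y''}.
\]
Let $\sigma_a$ be $(\alpha,\lambda\alpha')$ on $W_a$ and $(0,\varepsilon\alpha'')$ on $W_b$, where $\varepsilon\ne0$. The orthogonal complement $V^{(a)}_\lambda$ of the image does not depend on $\varepsilon$, and its dimension does not depend on $\lambda$. For $\lambda=0$ it is $V'\oplus V''$, where $V'=\alpha(W_a)^\perp$ and $V''=\alpha''(W_b)^\perp$. We proceed in three steps, omitting the first two if $m_a=0$.

Step 1. {\em Every relation of degree $m_a$ for $V'\oplus V''$ and $\rho=(\alpha,\alpha')|_{E_a}$ is constant on $Y'$ and zero on $Y''$.} We may treat each type $(m',m'')$ separately, with $m'+m''=m_a$. By \eqref{eq:half} we can write $E_a=E'\oplus E''$ with
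\[
\dim E'=\lceil\mu m'\rceil+\kappa_q,\qquad\dim E''>\mu m''.
\]
The assertion is an open condition on $\alpha'$, so we may assume that $\alpha'$ is zero on $E'$ and general on $E''$. The equations \eqref{eq:rel} for $c\in E'$ now involve only $Y'$. By the claim for $q$, the relation is constant on $Y'$. (If $m'=0$ it is zero there.) Since $\alpha(W_a)\perp V'$, the terms from $Y'$ then drop out of all the equations. What remains, for $c\in E''$, is a relation of degree $m''$ for $(V'',\alpha'|_{E''})$ with coefficients in $\bw^{m'}V'^*$. Since $|Y''|/\dim V''=\mu$, it is zero by Lemma \ref{lem:elliptic}.

Step 2. {\em For general $\lambda$, every relation of degree $m_a$ for $(V^{(a)}_\lambda,\sigma_a|_{E_a})$ is constant.} Let $N=\dim V^{(a)}_\lambda$. By step 1 and semicontinuity, the relations for $V^{(a)}_\lambda$ and $(\alpha,\alpha')|_{E_a}$ form a space of dimension at most $\binom{N}{m_a-1}$. Dividing $\eta_l$ by $\lambda$ for $l\in Y''$ identifies them with the relations for $V^{(a)}_\lambda$ and $(\alpha,\lambda\alpha')|_{E_a}$. The constant families already account for this dimension.

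Step 3. Fix such a $\lambda$ for both values of $a$. The equations for relations of type $(m_1,m_2)$ then form a linear system of fixed size depending on $\varepsilon$. At $\varepsilon=0$ the equations for $c\in E_a$ involve only $Y_a$, so by step 2 all solutions are locally constant. The same is true for general $\varepsilon$, and Lemma \ref{lem:blocks} applies.
\end{proof}

Now put $w=s-1$ and $m=n+1-i$, so that $m\le w-13s/\tau$. We may assume $m\ge1$. If $w\le\tau$, Theorem \ref{thm:main} applies. Otherwise let $q$ be the least integer with $w\le2^q\tau$. Then $2^q<2w/\tau$, and so
\[
\mu m+\kappa_q\le m+13w/\tau\le w,\qquad
d_q\le\frac{2w}{\tau}\bigl(3^{\tau+1}+\tau(\tau+1)\log_2w\bigr)\le3^\tau w\log_2w\le n .
\]
Claim \ref{clm:double} gives $R(w,w,m;n+s)$, which is the theorem.
\end{proof}

\begin{rem}
By \eqref{eq:chi} we have $\beta_{i,i+1}\ne0$ for $i=n-s+2$. Under the hypotheses of Theorem \ref{thm:strand}, then, the linear strand ends within $13s/\tau$ steps of this point. Together with \eqref{eq:GL}, the theorem also leaves at most $13s/\tau$ values of $i$ for which $\beta_{i-1,i+1}\beta_{i,i+1}$ can be nonzero. If $s\log s=o(n)$ we may let $\tau$ tend to infinity, and this number is $o(s)$. If $s\le n^{c}$ for a fixed $c<1$, it is $O(s/\log n)$.
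\end{rem}

\begin{rem}
Question 3.2 of \cite{DGM} asks whether an {\em arbitrary} finite set has subsets with the predicted behavior at the two ends of the resolution. Without some generality the answer is no, already in $\bp^3$. Let $X$ consist of three points on each of two skew lines, and let $Z\subset X$ have five points. The four quadrics of $I(X)$ have four linear syzygies, while $\dim I(Z)_2=5$ and $\dim I(Z)_3=15$. The rank predicted in \cite{DGM} for $S_1\otimes I(Z)_2\to I(Z)_3$ is $\min\{20-4,15\}=15$. But $Z$ contains three collinear points, so $I(Z)$ needs a cubic generator.
\end{rem}

We do not expect the bound $3^s$ in Theorem \ref{thm:main} to be sharp. It comes from the lengths of the algebras $A_a$. By \eqref{eq:fail} no bound growing more slowly than $s^2$ can be correct, which suggests the following.

\begin{quest}
Is there a constant $C$ such that the Minimal Resolution Conjecture holds for $n+s$ general points in $\bp^n$ whenever $n\ge Cs^2$?
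\end{quest}

\end{document}
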